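# Hybrid Inflation at a Conformal Fixed Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersymmetric hybrid inflation is extended to waterfall fields which belong to an interacting superconformal theory. The form of the inflationary potential is derived to all orders in the couplings of this theory, and the sign of its slope is shown to follow from unitarity. The spectral index is found to be $n=1-p/N$ with $p=(7-3\Delta)/(5-2\Delta)$, where $\Delta$ is the dimension of the operator coupled to the inflaton. The optimal bounds $1<p<4/3$ are obtained. An $SU(2)$ gauge theory with eight doublets, for which $p=5/4$, is analyzed in detail. With a minimal Kähler potential and no parameter adjusted to the tilt, it gives $n\approx0.976$, in agreement with the combined microwave background and baryon acoustic oscillation data. No topological defects are formed, and the symmetry breaking scale can be of the order of the unification scale.

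## 1. The Supersymmetric Hybrid Model

Hybrid inflation [1] ties the end of inflation to the breaking of a gauge symmetry. Its supersymmetric form [2, 3], with which the lectures of Lazarides [4] conclude, has become a reference model for inflation near the grand unified (GUT) scale. We begin by recalling its predictions.

The reduced Planck mass $2.44\times10^{18}$ GeV is set to unity. The number of e-foldings after the scale $0.05~{\rm Mpc}^{-1}$ leaves the horizon is denoted by $N$. In numerical statements we take $N=50$ and the scalar amplitude $A_s=2.1\times10^{-9}$.

The superpotential is
$$W=S(\kappa\bar\phi\phi-\mu^2),\qquad \mu^2=\kappa M^2, \tag{1}$$
where $S$ is a singlet and $\phi,\bar\phi$ belong to conjugate representations of dimension $d$. In the vacuum, $|\phi|=|\bar\phi|=M$. Along the valley $\phi=\bar\phi=0$, and for $|S|\gg M$, the one-loop potential is [3]
$$V=\mu^4\left[1+\frac{d\kappa^2}{16\pi^2}\ln\frac{\kappa^2|S|^2}{\Lambda^2}\right], \tag{2}$$
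with $\Lambda$ a renormalization scale. Minimal supergravity adds $\mu^4|S|^4/2$ [5].

For the normalized field $\sigma=\sqrt2|S|\ll1$, the slow roll formulas are [6]
$$N=\int\frac{V}{V'}\,d\sigma,\qquad A_s=\frac{V^3}{12\pi^2V'^2},\qquad n=1+2\frac{V''}{V}. \tag{3}$$
Applied to Eq. (2), they give
$$n=1-\frac1N=0.98,\qquad M=\left(\frac{3dA_s}{4N}\right)^{1/4}\approx5.8\times10^{15}\,d^{1/4}~{\rm GeV}. \tag{4}$$

## 2. Shortcomings of the Model

### 2.1 Spectral Index Problem

Planck and ACT, combined with the DESI baryon acoustic oscillation (BAO) data, give $n=0.9743\pm0.0034$ [7]. An analysis which also includes SPT and BICEP/Keck finds $0.9728\pm0.0029$ with BAO and $0.9682\pm0.0032$ without [8]. The value $0.98$ exceeds these by $1.7$, $2.5$ and $3.7$ standard deviations respectively. Varying $\kappa$ in the full one-loop potential only raises it [9].

The index can be lowered by non-minimal Kähler terms [10, 11], by a soft term linear in $S$ [9, 12, 13], or by a prolonged waterfall [14]. In each case $n$ depends on a continuous parameter, which is then fitted to the measurement. Smooth hybrid inflation [15], based on a nonrenormalizable coupling, does predict $n\approx0.97$ in global supersymmetry. However, minimal supergravity spoils this prediction when $M$ is at the GUT scale [16].

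### 2.2 Scale Problem

The vacuum expectation value (vev) in Eq. (4) is about five times smaller than the supersymmetric GUT value $2.86\times10^{16}$ GeV, which it would reach only for $d\approx600$. The linear soft term lowers it further, to about $10^{15}$ GeV [9].

### 2.3 Defect Problem

The gauge symmetry breaks after inflation, so that strings or monopoles formed in the waterfall are not diluted. For a $U(1)$ symmetry, this already restricts the parameters considerably [13].

## 3. Inflation at a Fixed Point

Eq. (4) relies on $\bar\phi\phi$ having its free field dimension. Suppose instead that the waterfall fields belong to a unitary interacting superconformal theory. Let $\mathcal O$ be a chiral primary operator of this theory with dimension $\Delta$, and take
$$W=S(h\,\mathcal O-\mu^2), \tag{5}$$
with $h,\mu>0$ and the minimal Kähler potential $|S|^2$ for $S$. Unitarity requires $\Delta>1$ for an operator which is not a free field. We take $\Delta<2$, so that $h$ has positive mass dimension $2-\Delta$.

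Two conditions will be needed. Both are verified for explicit gauge theories in Sec. 4.

**i.** The theory has an anomaly free flavor $U(1)$ under which $\mathcal O$ is charged. Mixing it with the superconformal R-symmetry gives two R-symmetries, $R$ and $\tilde R$, with $R(\mathcal O)=0$ and $\tilde R(\mathcal O)=2$. The first, with $R(S)=2$, makes $W$ linear in $S$, as in the standard model of Sec. 1.

**ii.** The theory deformed by the superpotential $\lambda\mathcal O$, with constant $\lambda\ne0$, has a supersymmetric vacuum invariant under $\tilde R$. In this vacuum, $\langle\mathcal O(x)\mathcal O^\dagger(0)\rangle$ is integrable at large distances.

The vacuum of condition ii, with $\lambda=hS$, will be our inflationary valley.

Several of the tools we use are known. Flat direction potentials were obtained from wave function factors in Ref. [17]. The same method gave logarithmic inflaton potentials in strongly coupled models [18]. The closest work is that of Izawa, Takahashi, Yanagida and Yonekura [19] on supersymmetry breaking. They coupled a singlet to some of the flavors of a conformal gauge theory and fixed its Kähler potential by scaling. Their singlet is part of the fixed point, whereas ours is almost free. A composite waterfall field appears, in a different setting, in Ref. [20]. To our knowledge, the use of Eq. (5) for inflation and the resulting relation between $n$ and $\Delta$ are new.

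### 3.1 The Inflationary Potential

We treat $S$ as a background superfield with auxiliary component $F$. Its scalar component introduces a single mass scale into the conformal sector,
$$m=|hS|^{1/(3-\Delta)}. \tag{6}$$
Its auxiliary component adds $hF\mathcal O+{\rm h.c.}$ to the Lagrangian.

Since $\tilde R$ is unbroken at $F=0$, both $\langle\mathcal O\rangle$ and $\langle\mathcal O\mathcal O\rangle$ vanish. To second order in $F$, the vacuum energy density of the sector is therefore $-h^2\chi|F|^2$, where
$$\chi=\int d^4x\,\langle\mathcal O(x)\mathcal O^\dagger(0)\rangle=\int_0^\infty\frac{ds}{s}\,\rho(s). \tag{7}$$
The first integral is Euclidean, and $\rho\ge0$ is the Källén–Lehmann density.

By condition i, $\rho$ does not depend on the phase of $S$. Scale invariance then gives $\rho(s)=s^{\Delta-2}\hat\rho(s/m^2)$. At large argument, $\hat\rho$ tends to the positive constant which normalizes the two-point function at the fixed point. Hence
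$$\chi=c\,m^{2\Delta-4},\qquad c=\int_0^\infty du\,u^{\Delta-3}\hat\rho(u). \tag{8}$$
This integral converges at infinity because $\Delta<2$, and at zero by condition ii. Its integrand is nonnegative and does not vanish identically. Thus $c$ is a finite and *strictly positive* number, determined by the conformal theory alone.

No subtraction is needed in Eq. (7). Physics at a distant cutoff contributes, at leading order, only an $S$-independent constant, which is absorbed in the normalization of $S$.

The Lagrangian for $F$ is now $(1+h^2\chi)|F|^2-\mu^2(F+F^*)$. It corresponds to the Kähler potential
$$K=|S|^2+c\,(3-\Delta)^2\,|hS|^{2/(3-\Delta)}. \tag{9}$$
Eliminating $F$, we obtain
$$V=\frac{\mu^4}{1+z},\qquad z=c\,\frac{m^2}{|S|^2}=c\,h^{2-\delta}|S|^{-\delta},\qquad \delta=\frac{4-2\Delta}{3-\Delta}. \tag{10}$$
Since $c$ and $\delta$ are positive, $V$ increases monotonically with $|S|$. The inflaton is driven towards the origin, however strong the conformal dynamics may be. The supergravity term has a slope of the same sign, so it creates no hilltop.

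No expansion in the couplings of the conformal sector has been made. The corrections to Eq. (10) are of three kinds:

- Loops of $S$ are of relative order $h^2m^{2\Delta-4}=m^2/|S|^2$.
- Curvature effects are small if the Hubble parameter $H=\mu^2/\sqrt3$ is much less than $m$. They change $z$ by a fraction of order $|S|^2$.
- Higher powers of $F$ are of relative order
$$\frac{|F/S|^2}{m^2}=\left(\frac{S_c}{|S|}\right)^{\frac{8-2\Delta}{3-\Delta}},\qquad S_c^{\,4-\Delta}\equiv\frac{\mu^{6-2\Delta}}{h}. \tag{11}$$

We work in the range $m,\,S_c\ll|S|\ll1$, where all three are small and $V\approx\mu^4(1-z)$.

### 3.2 Resolution of the Spectral Index Problem

The slow roll analysis of an inverse power is standard [6]. From $z\propto\sigma^{-\delta}$ we have
$$\frac{V'}{V}=\frac{\delta z}{\sigma},\qquad \frac{V''}{V}=-\frac{\delta(1+\delta)z}{\sigma^2},\qquad N=\frac{\sigma^2}{\delta(2+\delta)z}, \tag{12}$$
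where the lower limit in the integral for $N$ has been dropped. It follows that $1-n=2(1+\delta)/[(2+\delta)N]$. Substituting $\delta$ from Eq. (10), we arrive at our main result:
$$n=1-\frac pN,\qquad p=\frac{7-3\Delta}{5-2\Delta}. \tag{13}$$
The running is $dn/d\ln k=-p/N^2$. The parameters $h$ and $\mu$, and the strong coupling number $c$, have all dropped out.

Since $dp/d\Delta=-(5-2\Delta)^{-2}<0$, the range $1<\Delta<2$ gives
$$1-\frac{4}{3N}<n<1-\frac1N. \tag{14}$$
For $N=50$, this is $0.9733<n<0.98$. The standard prediction is the free field endpoint $\Delta=2$, and every interacting model of this class has a redder spectrum. The lower endpoint is the unitarity bound.

## 4. Explicit Gauge Theories

### 4.1 The Conformal Window

Consider supersymmetric $SU(N_c)$ gauge theory with $N_f$ flavors $Q_i,\bar Q_i$. We use two results of Seiberg [21]:

- For $3N_c/2<N_f<3N_c$, the theory flows to an interacting fixed point, at which the mesons have dimension $3(N_f-N_c)/N_f$.
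- For $N_f=N_c+1$, it confines and has a supersymmetric vacuum preserving all its global symmetries. The light fields there are the mesons and baryons. Their only renormalizable interaction is one cubic superpotential coupling, which vanishes logarithmically in the infrared.

Take $N_f\ge N_c+2$ inside the window, and choose
$$\mathcal O\propto\sum_{i=1}^{N_f-N_c-1}\bar Q_iQ_i. \tag{15}$$
We assume that the gauge coupling is at its fixed point at all the scales involved.

Condition i holds because an axial rotation of the flavors in Eq. (15) is made anomaly free by a compensating rotation of the other $N_c+1$ flavors. These extra flavors are essential. Without them, gaugino condensation would generate a superpotential for $S$.

For $\lambda\ne0$, the flavors in Eq. (15) are massive and the remaining theory confines. Its symmetric vacuum preserves $\tilde R$, under which the heavy quarks have charge $1$ and the light quarks $1/(N_c+1)$.

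At large distances, $\mathcal O$ is represented by operators built from the composites. These operators must be flavor singlets with $\tilde R=2$. The only nontrivial scalar singlets of dimension at most two are the squared moduli of the composites, which have $\tilde R=0$. The operators representing $\mathcal O$ therefore have dimension at least three. The correlator falls at least as $|x|^{-6}$, up to logarithms, and condition ii follows.

Eq. (13) now becomes
$$n=1-\frac{9N_c-2N_f}{6N_c-N_f}\,\frac1N. \tag{16}$$
The smallest examples are the following.

| Group | $N_f$ | $\Delta$ | $p$ | $n$ at leading order |
|---|---|---|---|---|
| $SU(2)$ | 5 | 9/5 | 8/7 | 0.9771 |
| $SU(2)$ | 4 | 3/2 | 5/4 | 0.9750 |
| $SU(3)$ | 5 | 6/5 | 17/13 | 0.9738 |

Every rational value of $N_f/N_c$ between $3/2$ and $3$ occurs. The values of $p$ are thus dense in $(1,4/3)$, and neither bound in Eq. (14) can be improved.

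### 4.2 Stability of the Valley

The composites $X_a$ are massless for $F=0$, so we must check that inflation does not make them tachyonic. Their soft masses can be found by continuing wave function factors into superspace [22].

Let $\Delta_a$ be the dimension of $X_a$ at the fixed point. By scale invariance and condition i, its kinetic term at a scale $\Lambda\ll m$ is
$$m^{2-2\Delta_a}Z_a(L)\,X_a^\dagger X_a,\qquad L=\ln\frac{m^2}{\Lambda^2}. \tag{17}$$
The prefactor is the squared modulus of a power of the chiral superfield $hS$, and is removed by a holomorphic rescaling of $X_a$. The coefficient of the cubic superpotential is then dimensionless and holomorphic in $hS$, hence constant. At the renormalizable level, $S$ now enters only through $L$, and
$$m_a^2=-|f|^2\,\frac{d^2\ln Z_a}{dL^2},\qquad f=\frac{F}{(3-\Delta)S}. \tag{18}$$

The running stops at $\Lambda\sim m_a$, which is far below $m$ when $|S|\gg S_c$. The physical cubic coupling $y$ is small there, and the one-loop equations apply:
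$$\frac{d\ln Z_a}{dL}=\gamma_ay^2,\qquad \frac{dy^2}{dL}=-\gamma y^4. \tag{19}$$
The constants $\gamma_a$ are positive, as in any theory with only Yukawa interactions, and $\gamma$ is their sum over the three legs of the vertex. Thus $y^{-2}=\gamma(L+L_0)$, with $L_0$ a constant, and
$$m_a^2=\frac{\gamma_a}{\gamma}\,\frac{|f|^2}{(L+L_0)^2}>0. \tag{20}$$
The unknown matching at the scale $m$ affects only $L_0$, and not the sign.

Since $|f|/H\sim1/|S|$, these masses exceed the Hubble induced ones when $|S|(L+L_0)\ll1$. The valley is therefore locally stable, and the composites do not contribute to the perturbations.

The region of composite vevs of order $m$ is not calculable, and we assume that it contains no deeper valley. By scaling, such a valley would again have a potential of the form (10), with a larger $c$.

## 5. The $SU(2)$ Model

We now specialize to $N_c=2$, $N_f=4$. There are eight doublets $Q_1,\dots,Q_8$, with flavor group $SU(8)$ and antisymmetric mesons $\mathcal M_{ij}\propto Q_iQ_j$. We have
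$$\mathcal O=\mathcal M_{12},\qquad \Delta=\frac32,\qquad \delta=\frac23,\qquad S_c^{10}=\frac{\mu^{12}}{h^4}. \tag{21}$$
The $R$ charges are $0$ for $Q_{1,2}$ and $2/3$ for the other doublets. Eq. (5) contains every relevant or marginal superpotential term allowed by $R$ and the remaining flavor group $SU(2)\times SU(6)$. Planck suppressed terms $S\mathcal O^j$ are negligible if they carry the same small factor $h$.

### 5.1 Resolution of the Defect Problem

The moduli space of the conformal theory is the cone of matrices $\mathcal M$ of rank two, on which $SU(8)$ and the dilatations act transitively. Its Kähler potential is therefore fixed up to a constant, which we absorb in the normalization of $\mathcal M$:
$$K=\varphi^2,\qquad \varphi^{3}\equiv\sum_{i<j}|\mathcal M_{ij}|^2. \tag{22}$$
This also fixes the normalizations of $h$ and $c$. For $\varphi\gg m$, the potential is
$$V=|h\mathcal O-\mu^2|^2+h^2|S|^2G, \tag{23}$$
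where $G$ is the squared norm of $d\mathcal O$ in the metric of Eq. (22).

The supersymmetric vacua lie at $S=0$, $\mathcal O=\mu^2/h$. They form a copy of $\mathbb C^{12}$, parametrized by $\mathcal M_{ai}$ with $a\le2<i$. This space is contractible and the simply connected gauge group is completely broken. No walls, strings or monopoles are formed.

At the point $\mathcal M_{ai}=0$, we define $M$ by $K=2M^2$, as in the standard model of Sec. 1. Then
$$\mu^2=h(\sqrt2M)^{3/2},\qquad m_{\rm infl}=\frac{3\mu^2}{2\sqrt2M}, \tag{24}$$
where $m_{\rm infl}$ is the common mass of $S$ and $\varphi$.

The twelve massless fields can be paired with twelve singlets through couplings like that of $S$. Their number also suggests identifying the gauge group with an $SU(2)_R$ acting on one family. Its right handed quarks, right handed leptons and Higgs bidoublet supply exactly six doublets. We do not develop this embedding here.

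### 5.2 Decay of the Valley

We first bound the potential on the whole moduli space. Using $SU(2)\times SU(6)$, any point can be brought, up to a phase, to the form
$$\mathcal M=\varphi^{3/2}u_1\wedge u_2,\qquad u_1=\cos\theta_1\,e_1+\sin\theta_1\,e_3,\qquad u_2=\cos\theta_2\,e_2+\sin\theta_2\,e_4, \tag{25}$$
with $e_i$ the flavor basis and $0\le\theta_{1,2}\le\pi/2$. Then $|\mathcal O|=w\varphi^{3/2}$, where $w=\cos\theta_1\cos\theta_2$.

Complete $u_{1,2}$ to an orthonormal basis $u_j$, and write a tangent vector as $\alpha\,u_1\wedge u_2+\sum_{j>2}(\beta_j\,u_j\wedge u_2+\beta'_j\,u_1\wedge u_j)$. By Eq. (22), its squared length is
$$\varphi^{-1}\Big[\tfrac49|\alpha|^2+\tfrac23\sum_j\big(|\beta_j|^2+|\beta_j'|^2\big)\Big].$$
Inverting this metric, we find
$$G=\varphi\Big[\tfrac94w^2+\tfrac32\big(\cos^2\theta_1+\cos^2\theta_2-2w^2\big)\Big]\ge\varphi\,w\Big[\tfrac94w+3(1-w)\Big]\ge\tfrac94\,w\varphi. \tag{26}$$
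Consequently, $U\equiv V-\mu^4$ obeys
$$U\ge w\,U_0(\varphi),\qquad U_0=a\varphi-b\varphi^{3/2},\qquad a=\tfrac94h^2|S|^2,\quad b=2h\mu^2. \tag{27}$$

On the axis $w=1$ with $\mathcal O>0$, we have $U=U_0+h^2\varphi^3$. The last term is negligible near the barrier when $|S|\ll M$. Because $U_0$ starts linearly, a barrier separates the valley from the vacuum, and the usual waterfall is replaced by tunneling, as in double field inflation [23]. The rate is governed by the least Euclidean action $B$ of a bounce [24], which we now bound from both sides.

Let $T$ and $I$ be the gradient and potential parts of the action. Stationarity under rescaling of the coordinates gives $T+2I=0$, so every bounce has action $T/2$.

On the axis, the bounce equation is $2(\varphi''+3\varphi'/r)=a-\frac32b\varphi^{1/2}$. It has the exact solution
$$\varphi=\varphi_0\Big(1-\frac{r^2}{r_0^2}\Big)^2,\qquad \varphi_0=\frac{4a^2}{b^2},\qquad r_0^2=\frac{16\varphi_0}{a}=\frac{36|S|^2}{\mu^4}, \tag{28}$$
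for $r<r_0$, with $\varphi=0$ outside. Indeed, both sides of the equation equal $a[1-3(1-r^2/r_0^2)]$. Profiles of this form are known as extremals of Gagliardo–Nirenberg inequalities [25]. The gradient term is $T=2\pi^2\int r^3\varphi'^2dr=8\pi^2\varphi_0^2r_0^2/15$, so that
$$B\le\frac{4096\pi^2}{15}\,\frac{a^5}{b^6}. \tag{29}$$

For the lower bound we compare with a quartic potential, following the idea of Ref. [26]. Maximizing $-U_0/\varphi^4$ and using $0\le w\le1$ gives $U\ge-\xi\varphi^4$, with $\xi=5^5b^6/(6^6a^5)$. Moreover, $T\ge\int(\partial\varphi)^2$. The sharp Sobolev inequality in four dimensions [27] states that $[\int(\partial\varphi)^2]^2\ge(32\pi^2/3)\int\varphi^4$. Any bounce, on or off the axis, thus satisfies
$$T=-2I\le2\xi\int\varphi^4\le\frac{3\xi}{16\pi^2}T^2,$$
which gives $B\ge8\pi^2/(3\xi)$. Since $a^5/b^6=(9/4)^5(|S|/S_c)^{10}/64$, the two bounds read
$$354\left(\frac{|S|}{S_c}\right)^{10}\le B\le2429\left(\frac{|S|}{S_c}\right)^{10}. \tag{30}$$

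Tunneling is therefore negligible for $|S|>S_c$. The rate per unit volume, of order $r_0^{-4}e^{-B}$, reaches $H^4$ when $B\approx-4\ln(r_0H)$. For the parameters of Sec. 6, this is $B\approx20$, and inflation ends at
$$|S|=S_e\approx(0.62\text{–}0.75)\,S_c. \tag{31}$$
By then $B$ is falling at a rate of order $100$ per e-folding. The transition completes well within a Hubble time and leaves no large bubbles.

Eq. (30) is controlled at large $B$, since $\varphi_0/m\propto B^{1/3}$ and $mr_0\propto B^{1/6}$. At $B\approx20$, however, $\varphi_0/m$ and the parameter in Eq. (11) are both of order one. Eq. (31) is thus a semiclassical estimate, which presumes that the slope of the valley keeps its sign during the last two e-foldings or so. An error of a factor three in $B$ would move $S_e$ by only 12%.

## 6. Density Perturbations

### 6.1 Resolution of the Scale Problem

Let $S_*$ be the value of $|S|$ at horizon crossing. For $\delta=2/3$, Eqs. (3) and (12) give
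$$\mu^2=\frac{3\sqrt{24\pi^2A_s}}{8N}\,S_*\approx5.3\times10^{-6}S_*,\qquad z_*=\frac{9S_*^2}{8N}. \tag{32}$$
On the other hand, Eqs. (10) and (24) give $z=c\,\mu^{8/3}/(2M^2|S|^{2/3})$. Equating the two expressions, we obtain
$$M=\frac23\sqrt{Nc}\left(\frac{\mu}{S_*}\right)^{4/3}\approx7.5\times10^{16}\sqrt c\left(\frac{0.01}{S_*}\right)^{2/3}{\rm GeV}. \tag{33}$$
In contrast to Eq. (4), the amplitude no longer fixes $M$. The inflaton coupling grows towards the infrared, and the slope probes it at a much lower scale than the vacuum does.

We cannot calculate $c$ at strong coupling, but we can estimate it by inserting the running coupling $\kappa(\Lambda)\propto\Lambda^{\Delta-2}$ into the one-loop formula:
$$z\approx\frac{d}{8\pi^2}\int_{m_Q}^\infty\kappa^2(\Lambda)\frac{d\Lambda}{\Lambda}=\frac{d\,\kappa^2(m_Q)}{16\pi^2(2-\Delta)},\qquad m_Q=\kappa(m_Q)|S|. \tag{34}$$
This has the sign and exponent of Eq. (10). As $\Delta\to2$, where it becomes accurate, its slope reduces to that of Eq. (2), which checks the result of Sec. 3.1.

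For our model, $d=2$ and $\kappa(gM)\approx\mu^2/M^2$, with $g$ the gauge coupling. Then $m_Q^2\approx2g^{2/3}m^2$ and $c\approx g^{2/3}/2\pi^2$. Equating the one-loop shift of the quark dimension, $-3g^2/32\pi^2$, to its exact value $-1/4$ gives $g\approx5$ and $c\approx0.15$.

With this estimate and the choice $S_*=0.01$, we find
$$M\approx2.9\times10^{16}~{\rm GeV},\qquad \mu\approx5.6\times10^{14}~{\rm GeV},\qquad m_{\rm infl}\approx1.1\times10^{13}~{\rm GeV}. \tag{35}$$
The vev thus has the GUT value, for a coupling $\mu^2/M^2\approx4\times10^{-4}$. The tensor to scalar ratio is $8(V'/V)^2\approx9\times10^{-8}$.

The approximations of Sec. 3.1 are well satisfied at horizon crossing, where $m^2/S_*^2\approx1.5\times10^{-5}$, $H/m\approx10^{-3}$ and $(S_c/S_*)^{10/3}\approx0.02$. Eq. (20) gives $m_a/H\approx67/(L+L_0)$, with $L$ of order ten.

### 6.2 Corrections to the Spectral Index

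We finally collect the corrections to $n=1-5/(4N)=0.9750$ at this point.

**i.** Minimal supergravity multiplies $V'$ by $1+q$, where $q=\sigma^4/(2\delta z)\propto\sigma^{4+\delta}$. To first order, the expression for $N$ in Eq. (12) is multiplied by $1-q(2+\delta)/(6+2\delta)$, while $V''/V$ increases by $3\sigma^2/2$. At fixed $N$, the index rises by
$$\left[3+\frac{(1+\delta)(2+\delta)}{2(3+\delta)}\right]\sigma_*^2=\frac{238}{33}S_*^2\approx7\times10^{-4}. \tag{36}$$

**ii.** At second order in slow roll [28], $n$ acquires the terms $\frac23(V''/V)^2+2.13\,V'V'''/V^2$. Here $V''/V=-5/(8N)$ and $V'V'''/V^2=5/(8N^2)$, so their sum is $1.6/N^2\approx6\times10^{-4}$.

**iii.** The lower limit dropped in Eq. (12) amounts to $N(S_e/S_*)^{8/3}\approx0.6$–$1.0$ e-foldings. The failure of slow roll near the end has an effect of similar size. One e-folding changes $n$ by $5\times10^{-4}$. At fixed $S_*$, this is where $c$ enters, and tripling $c$ changes $n$ by less than $10^{-3}$.

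**iv.** By scaling, the term of order $|F|^4$ in $V$ is $-c_4\mu^8/|S|^4$, up to logarithms. It adds $-20c_4\mu^4/S_*^6\approx-0.06\,c_4$ to $2V''/V$. This is negligible for $c_4$ comparable to its free field value $1/(96\pi^2)$.

**v.** The soft term $-4m_{3/2}\mu^2\,{\rm Re}\,S$ [13] changes the slope by a fraction of at most $m_{3/2}/(5\times10^6~{\rm GeV})$. It can be ignored for gravitino masses up to several tens of TeV.

Altogether, for $N=50$,
$$n\approx0.976,\qquad \frac{dn}{d\ln k}\approx-5\times10^{-4}, \tag{37}$$
with an estimated uncertainty of $10^{-3}$ in $n$. This lies $0.6$ and $1.2$ standard deviations above the two determinations of Sec. 2.1 which include BAO. It is still $2.6$ standard deviations above the one which does not. By Eq. (14), a firm measurement of $n\approx0.968$ would exclude the whole class for $N\approx50$.

As in the original model, we have assumed that the coefficient of $|S|^4$ in the Kähler potential is negligible, which here means smaller than about $10^{-3}$. Reheating and a complete embedding of the standard model remain to be worked out.

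To summarize, placing the waterfall fields at an interacting fixed point has the following consequences: a) the form of the inflationary potential is known to all orders in the gauge coupling, and unitarity makes it monotonic, b) the spectral index is fixed by an operator dimension and lies between $1-4/(3N)$ and $1-1/N$, c) the smallest model predicts a tilt consistent with the combined data in minimal supergravity, and d) this model forms no defects and, with our estimate of $c$, accommodates symmetry breaking at the GUT scale.
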